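# Magnon splitting in charge-ordered NaV₂O₅ at weak dimerization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the splitting of the magnon branches in the zig-zag ordered phase of NaV₂O₅ without expanding about isolated dimers. To first order in the inter-ladder exchange $J'_\infty$, and for any dimerization, the splitting is $8J'_\infty\Delta_c^2Z$. Here $\Delta_c$ is the charge order parameter and $Z$ is the one-magnon weight of a single ladder. For weak dimerization we obtain $Z=0.2782\sqrt{\ell}$, where $\ell-\frac12\ln\ell=\ln(47.44\,J/E_g)$ and $E_g$ is the spin gap. Both constants are found in closed form, and the relative error is $O(\ell^{-2})$. Bond-operator theory gives $Z\approx J/2E_g$ instead, which for NaV₂O₅ is too large by a factor of 2.9 to 4.4. We revise the inter-ladder exchange accordingly.

## Introduction

NaV₂O₅ consists of quarter-filled vanadium ladders running along $b$, with one spin 1/2 per rung [1]. A spin gap opens at the charge ordering transition at 34 K [2]. In the gapped phase, neutron scattering shows two magnon branches whose separation depends on the momentum along $a$ [3].

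Gros and Valentí [4] traced this separation to zig-zag charge order, which lifts the frustration between neighboring ladders. Using linearized bond-operator theory, they found a splitting proportional to $\Delta_c^2$ and an inter-ladder exchange of 1.01 meV. Grenier *et al.* [5] later resolved two slightly different gaps and measured $\Delta_c^2\approx0.35$, with an analysis based on the strongly dimerized limit. Both treatments start from isolated dimers. The material is far from this limit, since $E_g\approx10$ meV while the intra-ladder exchange is $J=38$–$60$ meV.

A weakly dimerized chain is described by a sine-Gordon model [6]. Essler, Tsvelik and Delfino [7] used its form factors to calculate the transverse dispersion of coupled chains. They dropped the marginal interaction and left the overall magnon weight undetermined. The effects of the marginal interaction have been studied for the gap [8] and for the singlet–triplet mass ratio [9]. For the magnon weight at the antiferromagnetic wave vector there are high-order dimer series, whose extrapolation suggested a finite limit at vanishing dimerization [10].

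Here we show that, to first order in the inter-ladder exchange, the maximal splitting is

$$E_2-E_1=8J'_\infty\Delta_c^2\,Z, \tag{1}$$

and that for weak dimerization

$$Z=Z_0\sqrt{\ell}\,\left[1+O(\ell^{-2})\right],\qquad \ell-\tfrac12\ln\ell=\ln\frac{\Lambda J}{E_g}. \tag{2}$$

Here $\ell$ is the larger root, and

$$Z_0=\frac{3\,\Gamma(\frac13)^9\,\Gamma(\frac34)^2}{4\pi^4(2\pi)^{3/2}\,\Gamma(\frac14)^2}\exp\left[-\frac1\pi\int_0^{\pi/3}\frac{t\,dt}{\sin t}\right]=0.2782,$$

$$\Lambda=\frac{3\,\Gamma(\frac13)^3\,e^{17/12}}{2\sqrt{2\pi}}=47.44. \tag{3}$$

The power $\sqrt\ell$ follows from standard renormalization-group arguments [11]. The new content of Eq. (2) is the pair of constants. The scale $\Lambda$ is indispensable, because the leading logarithm alone would underestimate $Z$ in NaV₂O₅ by a factor of two.

The first-order dispersion behind Eq. (1) is rigorous on every finite lattice. Eqs. (2) and (3) are derived within field theory from published exact results, and are not a mathematical theorem about the lattice model.

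## Exchange couplings

We use the spin model of Ref. [4]. Rung $j$ of ladder $m$ lies at $(ma/2,\,(j+m/2)b)$ and carries the spin $\mathbf S_{m,j}$. Each ladder is a ring with an even number $N$ of rungs:

$$H_m=J\sum_j\left[1+(-1)^j\delta_m\right]\mathbf S_{m,j}\cdot\mathbf S_{m,j+1},\qquad |\delta_m|=\delta<1 .$$

The signs of the $\delta_m$ specify the dimer pattern and are arbitrary. The ladders are coupled by

$$H'=\sum_{m,j}\left(J''\,\mathbf S_{m,j}+K_j\,\mathbf S_{m,j+1}\right)\cdot\mathbf S_{m+1,j}, \tag{4}$$

with $K_j=J'$ for odd $j$ and $K_j=J'''$ for even $j$.

For zig-zag order, the right and left V ions of rung $j$ have occupations $[1\pm(-1)^j\Delta_c]/2$. If each exchange is proportional to the occupations of the two ions involved [4], then

$$J'=J'_\infty(1+\Delta_c)^2,\qquad J''=J'_\infty(1-\Delta_c^2),\qquad J'''=J'_\infty(1-\Delta_c)^2 .$$

Only one combination of these will enter:

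$$J_a=J'+J'''-2J''=4J'_\infty\Delta_c^2 . \tag{5}$$

## Magnon dispersion

We treat $H_m$ exactly and $H'$ to first order.

Rotate the spins on odd rungs by $\pi$ about $z$. In each sector of fixed $S^z$, the matrix $H_m$ is then irreducible with non-positive off-diagonal elements. Its lowest state is therefore unique, has positive amplitudes, and is invariant under translation by two rungs. It has total spin $|S^z|$ [12]. Thus a ladder has a unique singlet ground state $|0\rangle$ and a unique lowest triplet $|t^\nu\rangle$, $\nu=x,y,z$, at excitation energy $E_g$.

By translation invariance, $\langle t^z|S^z_j|0\rangle$ depends only on the parity of $j$. The two values are opposite, because the total spin annihilates $|0\rangle$. We can therefore write

$$\langle t^\nu|S^{\nu'}_j|0\rangle=\delta_{\nu\nu'}\,(-1)^j\sqrt{Z/N}. \tag{6}$$

This defines $Z$ as the one-magnon weight per rung in $S^{zz}(q=\pi,\omega)$. It does not depend on the sign of $\delta_m$. It is strictly positive, since $(-1)^jS_j^+$ has matrix elements of one sign in the rotated basis.

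For decoupled ladders, the lowest states of total spin 1 have one ladder in $|t^\nu\rangle$ and all others in $|0\rangle$. The diagonal elements of $H'$ vanish in these states and in the ground state, because $\langle0|\mathbf S_j|0\rangle=0$. By Eqs. (4) and (6), the amplitude for moving the triplet to an adjacent ladder is

$$\frac ZN\sum_j\,(J''-K_j)=-\frac{ZJ_a}{2}.$$

A momentum $(k_x,\pi/b)$ corresponds to the phase $\kappa=(k_xa+\pi)/2$ from one ladder to the next. Degenerate perturbation theory gives

$$E(k_x,\pi/b)=E_g-ZJ_a\cos\frac{k_xa+\pi}{2}. \tag{7}$$

The second branch is obtained by $k_x\to k_x+2\pi/a$. At $k_x=\pi/a$ the branches differ by $2ZJ_a$, which is Eq. (1).

Suppose instead that alternate ladders have slightly different gaps $E_A$ and $E_B$, as observed in Ref. [5]. The same hopping amplitude then gives

$$E_\pm=\frac{E_A+E_B}{2}\pm\sqrt{\frac{(E_A-E_B)^2}{4}+Z_AZ_BJ_a^2\sin^2\frac{k_xa}{2}} . \tag{8}$$

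Expanding the bond-operator dispersion of Ref. [4] in $J_a$ gives Eq. (7) with

$$Z_{\rm bo}=\frac{J(1+\delta)}{2E_g}. \tag{9}$$

We now calculate the actual weight, for long ladders and $E_g\ll J$.

## Magnon weight

### Relation to the uniform chain

At low energies the uniform chain is an SU(2)₁ Wess–Zumino–Witten model with velocity $v=\pi J/2$ and a marginally irrelevant current–current coupling $g$ [11]. Let $(-1)^rC(r)$ be the staggered part of $\langle S^z_0S^z_r\rangle$ at $\delta=0$. Its asymptotic form is known exactly [13]:

$$rC(r)=\frac{1+\left(\frac38-\frac c2\right)g+O(g^2)}{(2\pi)^{3/2}\sqrt g},\qquad \sqrt g\,e^{1/g}=2\sqrt{2\pi}\,e^{\gamma_E+c}\,r . \tag{10}$$

Here $\gamma_E$ is Euler's constant and $c$ fixes the renormalization scheme. We choose $c=3/4$, which removes the term linear in $g$.

Consider the ratio

$$\rho=\frac{Z}{rC(r)} .$$

The factor relating the lattice spin to the continuum staggered field $\mathbf n$ cancels in $\rho$. Up to power corrections in $E_g/J$ and $1/r$, the ratio therefore depends only on $\zeta=rE_g/v$ and on the running coupling $g(r)$. At fixed $\zeta$ it has a perturbation expansion in $g$. We will find

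$$\rho=f\left[1-\frac g2\ln\frac{\zeta}{\zeta_0}+O(g^2)\right] \tag{11}$$

with pure numbers $f$ and $\zeta_0$. Choosing $\zeta=\zeta_0$ then gives

$$Z=f\,r_0\,C(r_0)\left[1+O(g^2)\right],\qquad r_0=\zeta_0v/E_g . \tag{12}$$

### Reduction to an integrable problem

The marginal interaction spoils the integrability of the dimerized chain. Its first-order effect can nevertheless be obtained exactly.

Give the three terms $J_L^\nu J_R^\nu$ of the interaction independent couplings $g_\nu$. Let $\rho_\nu$ be the ratio $\rho$ for the spin component $\nu$. By rotational symmetry, the first-order change of $\ln\rho_z$ has the form $A g_z+A'(g_x+g_y)$, and cyclically for the other components. Two cases are relevant:

- For the isotropic coupling, $\ln\rho$ changes by $(A+2A')g$.
- For $g_z=g$ and $g_x=g_y=0$, the sum $\ln\rho_x+\ln\rho_y+\ln\rho_z$ changes by the same amount.

The second case is integrable. In units with $v=1$, it is the sine-Gordon model

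$$\mathcal A=\int d^2x\left[\frac{(\partial\varphi)^2}{16\pi}-2\mu\cos\beta\varphi\right],\qquad \beta^2=\tfrac14+\epsilon .$$

The staggered fields are $n^z=\sqrt2\sin\beta\varphi$ and $n^x=(\mathcal O+\mathcal O^\dagger)/\sqrt2$, where $\mathcal O$ is the spinless soliton-creating field. Their dimensions are $d_z=2\beta^2$ and $d_x=d_y=1/8\beta^2$. The three first-order shifts of the dimensions add up to $-2\epsilon$. By the same symmetry argument, this must equal the isotropic shift $-g/4$ implied by Eq. (10). Hence $\epsilon=g/8$.

Normalize each field by $\langle n^\nu(r)n^\nu(0)\rangle=r^{-2d_\nu}$ in the massless theory, and the one-particle states by $\langle\theta|\theta'\rangle=2\pi\delta(\theta-\theta')$. The field $n^\nu$ creates a particle of mass $M_\nu$. We write

$$|\langle0|n^\nu|\theta\rangle|^2=f_\nu M_\nu^{2d_\nu}.$$

The weight at zero momentum is this quantity divided by $M_\nu$, so that

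$$\rho_\nu=f_\nu\,(M_\nu r)^{2d_\nu-1}.$$

The exponent is of order $\epsilon$, so the differences between the masses do not contribute at first order. Summing the changes of the three $\ln\rho_\nu$ gives Eq. (11), with

$$f=f_z,\qquad \ln\zeta_0=\frac14\,\frac{d}{d\beta^2}\left(\ln f_z+2\ln f_x\right), \tag{13}$$

both evaluated at $\beta^2=1/4$.

### The longitudinal component

Let $M$ be the soliton mass, and define

$$\xi=\frac{\beta^2}{1-\beta^2},\qquad X=\frac{\sqrt\pi\,\Gamma(\frac{1+\xi}2)}{2\,\Gamma(\frac\xi2)} .$$

The exact mass–coupling relation and the vacuum energy density $-\frac14M^2\tan\frac{\pi\xi}2$ [14] give

$$\mu=\frac{\Gamma(\beta^2)\,(MX)^{2-2\beta^2}}{\pi\,\Gamma(1-\beta^2)},\qquad G\equiv\langle e^{i\beta\varphi}\rangle=\frac{(1+\xi)M^2}{8\mu}\tan\frac{\pi\xi}2 .$$

The field $n^z$ creates the first breather, of mass $M_z=2M\sin(\pi\xi/2)$. Its form factor [15] yields

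$$f_z=\frac{2G^2\,\Omega}{M_z^{4\beta^2}},\qquad \Omega=8\cos^2\frac{\pi\xi}2\,\sin\frac{\pi\xi}2\,\exp\left[-\frac1\pi\int_0^{\pi\xi}\frac{t\,dt}{\sin t}\right]. \tag{14}$$

At $\beta^2=1/4$ we have

$$\xi=\frac13,\qquad \frac{d\xi}{d\beta^2}=\frac{16}9,\qquad M_z=M,\qquad X=\frac{2^{1/3}\pi^2}{3\,\Gamma(\frac13)^3}.$$

Eq. (14) then gives $f=(2\pi)^{3/2}Z_0=4.381$, with $Z_0$ as in Eq. (3).

For the derivative, put $p=\pi/\sqrt3$ and use the digamma values

$$\psi(\tfrac14)+\psi(\tfrac34)=-2\gamma_E-6\ln2,\qquad \psi(\tfrac23)-\psi(\tfrac16)=2p+2\ln2 .$$

The three factors of $f_z$ contribute

$$\frac{d\ln(G/M^{2\beta^2})}{d\beta^2}=\frac43+\frac{8p}9+\frac B2,\qquad \frac{d\ln\Omega}{d\beta^2}=-\frac{8p}{27},\qquad \frac{d\ln(M_z/M)^{4\beta^2}}{d\beta^2}=\frac{8p}3,$$

where

$$B=4\gamma_E+\tfrac{20}3\ln2+4\ln X .$$

Therefore

$$\frac{d\ln f_z}{d\beta^2}=B+\frac83-\frac{32p}{27}. \tag{15}$$

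### The transverse components

The normalization of the one-soliton form factor was given by Lukyanov and Zamolodchikov [16], as a conjecture supported by several independent checks. We use their Eq. (3.1) with $n=1$ and $a=0$. After the integrals in it are combined, it reads

$$f_x=\sqrt2\;\xi^{-1/4}\left[(1+\xi)X\right]^{\frac{1+\xi}{4\xi}}e^{Y}, \tag{16}$$

$$Y=\int_0^\infty\frac{dt}t\left\{\frac{1}{2\sinh\xi t}\left[1-\frac{1-\tanh\frac{(1+\xi)t}2}{\cosh t}\right]+\frac{\tanh t}4\left(1-\frac{\tanh t}{\tanh\xi t}\right)-\frac{1+\xi}{4\xi}\,e^{-2t}\right\}.$$

Differentiation with respect to $\xi$ removes the factor $1/t$ from the hyperbolic terms. Set $\xi=1/3$ and $t=3s$, and cut the integrals off at $s=\eta\to0$. Then

$$\frac{dY}{d\xi}=3\,(I_1+I_2+I_3+I_4)-\frac94\,(\gamma_E+\ln6\eta),$$

with

$$\begin{aligned}
I_1&=\int_\eta^\infty\frac{ds}{4\cosh^22s\,\cosh3s\,\sinh s}=\frac14-\frac14\ln\eta-\frac56\ln2,\\[2pt]
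I_2&=-\int_\eta^\infty\frac{\cosh s\,ds}{2\sinh^2s}=-\frac1{2\eta},\\[2pt]
I_3&=\int_\eta^\infty\frac{(1-\tanh2s)\cosh s\,ds}{2\cosh3s\,\sinh^2s}=\frac1{2\eta}+\ln\eta-\frac12-\frac{2p}3+\frac32\ln2,\\[2pt]
I_4&=\int_0^\infty\frac{\tanh^23s\,ds}{4\sinh^2s}=\frac14+\frac{4p}9 .
\end{aligned}$$

These integrals follow from partial fractions in $u=\cosh2s$. One uses $\cosh3s=(2u-1)\cosh s$ and $\sinh3s=(2u+1)\sinh s$, together with

$$\int_0^\infty\frac{ds}{2u-1}=\frac p3,\qquad \int_0^\infty\frac{ds}{(2u-1)^2}=\frac16+\frac p9 .$$

The cutoff cancels and leaves

$$\frac{dY}{d\xi}=2\ln2-\frac{2p}3-\frac94\,(\gamma_E+\ln6).$$

The remaining factors in Eq. (16) add $p+\ln2-\frac94\ln\frac{4X}3$ to $d\ln f_x/d\xi$. Multiplying the sum by $16/9$, we find

$$\frac{d\ln f_x}{d\beta^2}=-B+\frac{16p}{27}. \tag{17}$$

### Result

The terms containing $p$ cancel when Eqs. (15) and (17) are inserted into Eq. (13). Thus $\ln\zeta_0=\frac23-\frac B4$, or

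$$\zeta_0=\frac{3\,\Gamma(\frac13)^3}{4\pi^2}\,e^{2/3-\gamma_E}=1.598 .$$

Finally, we insert Eq. (10) into Eq. (12) and put $\ell=1/g(r_0)$. This gives Eq. (2), with

$$Z_0=\frac{f}{(2\pi)^{3/2}},\qquad \Lambda=2\sqrt{2\pi}\,e^{\gamma_E+3/4}\,\zeta_0\,\frac\pi2 ,$$

which are the constants of Eq. (3).

## Discussion

Eq. (2) contains no adjustable parameter and can be tested against the dimer expansion. Let $\alpha=(1-\delta)/(1+\delta)$. Eq. (40) of Ref. [10] gives, in our normalization,

$$Z=\frac12+\frac\alpha4-\frac{\alpha^2}8+\frac{5\alpha^3}{96}+\frac{41\alpha^4}{576}+\dots$$

Taking $E_g$ from the fifth-order series of Ref. [17], we obtain the following values.

| $\alpha$ | $E_g/J$ | dimer series | Eq. (2) | Eq. (9) |
|---|---|---|---|---|
| 0.4 | 1.06 | 0.585 | 0.594 | 0.675 |
| 0.5 | 0.88 | 0.605 | 0.608 | 0.761 |
| 0.6 | 0.71 | 0.625 | 0.623 | 0.885 |

The two expansions start from opposite limits and agree to better than 2%. Eq. (2) also shows that $Z$ diverges as $\delta\to0$. The divergence is slow enough to have appeared as a finite limit in Ref. [10].

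A sum rule shows why Eq. (9) fails. The first frequency moment of $S^{zz}(\pi,\omega)$ equals $\frac43|e_0|\approx0.59J$, where $e_0$ is the ground-state energy per rung. Bond-operator theory assigns $Z_{\rm bo}E_g\approx J/2$ of this moment to the magnon, however small the gap. According to Eq. (2), the magnon carries only about 20% at $E_g=J/6$, and its share vanishes with the gap.

We now turn to NaV₂O₅. Ref. [4] used $J=37.9$ meV, $E_g=10$ meV and a splitting of 3.2 meV. For these values $Z=0.69$, while $Z_{\rm bo}=1.96$. Eq. (7) then gives $J_a=2.3$ meV. With the value $\Delta_c^2=0.2$ adopted there, $J'_\infty=2.9$ meV instead of 1.01 meV.

The later data [5] give $J\approx60$ meV and gaps of 9.1 and 10.1 meV. They were fitted with the functional form of Eq. (8), with amplitude $1.2\pm0.1$ meV. That work equated the amplitude with the alternating sum $J_a$ and thus omitted the factor $\sqrt{Z_AZ_B}$. We find $\sqrt{Z_AZ_B}=0.72$, compared with about 3.2 from Eq. (9). With $\Delta_c^2=0.35$,

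$$J_a\approx1.7\ \text{meV},\qquad J'_\infty\approx1.2\ \text{meV}.$$

The disagreement between the two values of $J$ changes $Z$ by only about 4%. It changes $Z_{\rm bo}$ by about 60%.

Eq. (7) holds for every choice of the signs of the $\delta_m$. At first order, this accounts for the observation in Ref. [4] that two dimer patterns have the same dispersion at $k_y=\pi/b$. It also holds for arbitrary $J'$, $J''$ and $J'''$, so changes of these couplings by the lattice distortion enter only through $J_a$. In-line order has $J_a=0$ and gives no first-order splitting at any dimerization.

Charge fluctuations can be included in the first-order argument. Let $\mathbf s^R_j$ and $\mathbf s^L_j$ be the spins on the right and left V ions, and let

$$H'=4J'_\infty\sum_{m,j}\left(\mathbf s^R_{m,j}+\mathbf s^R_{m,j+1}\right)\cdot\mathbf s^L_{m+1,j}.$$

Allow any spin-isotropic ladder Hamiltonian whose singlet ground state and lowest triplet are unique and invariant under translation by $2b$. Translation invariance replaces the bracket by $(2/N)\sum_j\mathbf s^R_j$, and $\sum_j(\mathbf s^R_j+\mathbf s^L_j)$ annihilates the singlet. The hopping amplitude is then $-2J'_\infty W$, and

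$$E_2-E_1=8J'_\infty W,\qquad W=\frac1N\Big|\langle t^z|\sum_j\big(s^{R,z}_j-s^{L,z}_j\big)|0\rangle\Big|^2 .$$

For frozen zig-zag charges, $W=\Delta_c^2Z$. In general, $W$ is the magnon intensity at $k_y=2\pi/b$, apart from the rung form factor. The intensity ratio from which Ref. [5] obtained $\Delta_c^2$ is therefore the appropriate input for Eq. (1).

Our results apply at zero temperature and to first order in the inter-ladder exchange. The ratio $ZJ_a/E_g$, which must be small, is 0.12 to 0.16 for the two data sets. The constants in Eq. (3) assume nearest-neighbor exchange along the ladder. For other chains in the same universality class, Eq. (12) still applies with their own $C(r)$ and $v$.

## Conclusions

To first order in the inter-ladder exchange, the magnon splitting in zig-zag ordered NaV₂O₅ is $8J'_\infty\Delta_c^2$ times the one-magnon weight of a ladder. We have obtained this weight in closed form for weak dimerization, including the scale in its logarithm. It grows as $\sqrt{\ln(J/E_g)}$, whereas bond-operator theory has it grow as $J/E_g$.

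The splitting is thus proportional to $\Delta_c^2$ with a coefficient that hardly depends on the gap. For the measured parameters we predict $E_2-E_1\approx5.7\,J'_\infty\Delta_c^2$ for equivalent ladders, and an absolute one-magnon weight $Z\approx0.72$ per rung. The latter can be tested by neutron scattering on an absolute intensity scale.
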